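\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\title{On the Speed of the One-dimensional Excited Random Walk with Unbounded Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider excited random walks on $\Z$ whose cookies may produce arbitrarily long jumps. Davis and Peterson proved that such a walk is transient exactly when the mean total drift per site $\delta$ exceeds $1$. They conjectured that it has a deterministic speed, which is positive exactly when $\delta>2$. We prove that the speed exists, that the conjectured criterion holds when the jumps have a moment of order larger than two, and that it is false in general. For independent cookies whose backward jumps have a power tail of index $\alpha\in(1,2)$, the threshold is $2+(2-\alpha)\lfloor 1/(\alpha-1)\rfloor$.
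\end{abstract}

\section{Introduction}

An excited random walk (ERW) finds a stack of cookies at every site. On each visit it eats the top cookie, which determines the law of its next jump. Once the stack is empty, the jumps from that site have mean zero. The model goes back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z}.

For nearest-neighbor jumps on $\Z$ the speed is well understood. Mountford, Pimentel and Valle \cite{MPV} showed, for identical cookies, that it is positive when there are enough of them and zero when the total drift per site $\delta$ lies in $(1,2)$. Basdevant and Singh \cite{BS} and Kosygina and Zerner \cite{KZ} proved by means of branching processes that the threshold is $\delta=2$. Davis and Peterson \cite{DP} allowed arbitrary integrable jumps, and conjectured that the threshold is still $2$ \cite[Conjecture 1.8]{DP}. The closest results known to us concern bounded jumps which have length one in one of the two directions. Collevecchio, Hamza and Nguyen \cite{CHN} gave a sufficient condition for positive speed with one cookie and long forward jumps. Nguyen \cite{N} confirmed the conjecture for a class of walks with long backward jumps. Here we disprove the general conjecture and find the threshold that replaces it.

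We now describe the model of \cite{DP}. Let $\mu$ be a law with mean zero whose support lies in $[-B,B]$ and generates $\Z$. An environment $\omega=(\omega_{x,j})_{x\in\Z,j\ge1}$ is a random family of laws on $\Z$, with $\omega_{x,j}=\mu$ for $j>M$. Under $P_\omega$ the variables $W_{x,j}$ are independent with laws $\omega_{x,j}$, and $P$ denotes the averaged measure. The walk $X$ starts at $0$ and jumps by $W_{x,j}$ on its $j$-th visit to $x$. For $j\le M$ we say that the cookie $(x,j)$ has value $W_{x,j}$, has drift $E_\omega W_{x,j}$, and points to $x+W_{x,j}$. The other steps are called $\mu$-steps. We always make the assumptions of \cite{DP}:
\begin{itemize}
\item[(A1)] The stacks $(\omega_{x,j})_{j\ge1}$, $x\in\Z$, are i.i.d., and all drifts are nonnegative.
\item[(A2)] $E|W_{0,j}|<\infty$ for $j\le M$.
\item[(A3)] $\omega_{0,1}([1,\infty))>0$ a.s., and $P(W_{0,j}\le0\text{ for all }j\le M)>0$.
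\end{itemize}
Let $\delta_x$ be the total drift at $x$, and put $\delta=E\delta_0$. The main theorem of \cite{DP} states that almost surely $X$ visits every site infinitely often if $\delta\le1$, and $X_n\to\infty$ if $\delta>1$.

We say that the cookies are \emph{independent} if $\omega_{0,1},\dots,\omega_{0,M}$ are independent. This holds whenever $M=1$ or the environment is non-random. At critical values of $\delta$ we use the condition
\begin{itemize}
\item[(H)] $E|W_{0,j}|^p<\infty$ for some $p>1$ and all $j\le M$.
\end{itemize}
Finally, for $\alpha>1$ set
$$
F(n)=\sum_{j\le M}P(W_{0,j}\le-n),\qquad
\delta_c(\alpha)=2+(2-\alpha)\Big\lfloor\frac1{\alpha-1}\Big\rfloor .
$$
The existence of the speed $v=\lim X_n/n$ is part of Theorem \ref{thm2}.

\begin{theorem}\label{thm1}
Suppose that the cookies are independent, and let $\alpha>1$.
\begin{enumerate}
\item[(i)] If $F(n)=O(n^{-\alpha})$ and $\delta>\delta_c(\alpha)$, then $v>0$.
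\item[(ii)] If $\limsup n^\alpha F(n)>0$ and $\delta<\delta_c(\alpha)$, then $v=0$. The same is true for $\delta=\delta_c(\alpha)$, provided that (H) holds and $1/(\alpha-1)\notin\{2,3,\dots\}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Counter-example.} Let $\mu$ be the simple random walk law. Put one cookie on each site, with $P(W=8)=\frac12$ and $P(W\le-n)=\frac12n^{-3/2}$ for $n\ge1$. Then $\delta=4-\frac12\sum n^{-3/2}\approx2.69$, whereas $\delta_c(3/2)=3$. Thus $\delta>2$ and $v=0$.

\begin{remark}
No regularity of the tail is needed. Let $\alpha$ be the supremum of the orders of the finite moments of the backward jumps. Since $\delta_c$ is left continuous, Theorem \ref{thm1} gives $v>0$ for $\delta>\delta_c(\alpha)$ and $v=0$ for $\delta<\delta_c(\alpha+)$. These two values agree unless $1/(\alpha-1)\in\{2,3,\dots\}$, and both equal $2$ for $\alpha\ge2$. If $\alpha=1$, the speed is zero for every $\delta$. We do not decide the critical cases that the two theorems leave out.
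\end{remark}

Without independence inside a stack we have the following.

\begin{theorem}\label{thm2}
There is a constant $v\in[0,\infty)$ such that $X_n/n\to v$ almost surely. If $\delta<2$, or if $\delta=2$ and (H) holds, then $v=0$. If $\delta>2$ and $F(n)=O(n^{-\alpha})$ for some $\alpha>2$, then $v>0$.
\end{theorem}

The key idea comes from \cite{MPV}: the cookies left behind by the walk control its backtracking on all scales. In a renormalization, two bad blocks are unlikely, and a single bad block is repaired by the leftover cookies. Conversely, an upper bound on the leftover drift allows one to force a long backtrack, scale by scale. The renormalization of \cite{MPV} needs many cookies and uses nearest-neighbor monotonicity. We carry it out without either, with sharp exponents, and for several successive crossings at once. That each crossing removes one unit of drift per site is known in the nearest-neighbor case from Zerner \cite{Z} and Amir and Orenshtein \cite{AO}.

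The formula for $\delta_c$ can be read as follows. With probability about $n^{-r(\alpha-1)}$, the walk is thrown back $r$ times over a given interval of length $n$. The $r+1$ crossings then take a time of order $n^2$ with probability about $n^{-(\delta-r-1)^+}$. The speed is positive when $r(\alpha-1)+(\delta-r-1)^+>1$ for all $r\ge0$, and this is the condition $\delta>\delta_c(\alpha)$.

\section{Technical Estimates}

Constants $C,c>0$ may change from line to line. In expressions such as $C\eps$, $C/K$ and $O(\eta)$, the constant does not depend on the small or large parameters being chosen. Put
$$
\tau_x(\ell)=\sum_{j\le M}E_\omega\big[|W_{x,j}|;|W_{x,j}|>\ell\big],\qquad
O_x(\ell)=B+\sum_{0<u<\ell}\sum_{j\le M}E_\omega(W_{x-u,j}-u)^+ .
$$
Whichever cookies have been removed, the walk is a submartingale. Its mean overshoot over $x$ on leaving $(x-\ell,x)$ is at most $O_x(\ell)$. So, as in \cite{DP}, for a walk started at $y\in(x-\ell,x)$,
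\begin{equation}\label{exit}
P_\omega\big(\text{it reaches }(-\infty,x-\ell]\text{ before }[x,\infty)\big)\le\frac{x-y+O_x(\ell)}{\ell}.
\end{equation}
By (A2), $EO_x(\ell)=o(\ell)$. Hence, after any finite past, a walker a.s. reaches every half-line $[x,\infty)$.

An \emph{exploration} of an interval $I\subset\Z$ is a sequence of steps $(y_t,z_t)$. At time $t$ we either stop or choose $y_t\in I$, as a function of $\omega$ and of the earlier steps. We then use the first unused variable $W$ at $y_t$ and land at $z_t=y_t+W$. Given a cutoff $b\in[B,\infty]$, there is a \emph{break} after step $t$ unless
$$
z_t\ge y_t-b\qquad\text{and}\qquad\big(y_{t+1}=z_t\ \text{ or }\ z_t<\min I\big).
$$
The stretches between breaks are \emph{passes}. Thus a pass moves like the walk, except that it may re-enter $I$ anywhere after leaving it on the left. The walk itself is a pass, with $I=\Z$ and $b=\infty$. We write $\bar y_t$ for the running maximum of $y_t$ within the current pass. The pass has a \emph{fall} of size $R$ if $\bar y_t-y_t\ge R$ for some $t$.

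The first lemma, which extends \cite[Lemma 2.1]{MPV}, says that a falling walk eats nearly everything on its way. For large $\ell$ let $N=\lceil(\ell/(\sqrt\ell+EO_0(\ell)))^{1/2}\rceil$ and
$$
g_x(\ell,b)=1\wedge\Big(\sum_{z\ge x}\sum_{j\le M}P_\omega(-b\le W_{z,j}<-N,\ z+W_{z,j}<x)
+CN\frac{N+O_x(\ell)}\ell+Ce^{-cN}\Big).
$$
The double sum has mean at most $E\tau_0(N)$. Hence $Eg_x(\ell,\infty)\to0$, and this mean is $O(\ell^{-c})$ under (H).

\begin{lemma}\label{miss}
Let $x-\ell\ge\min I$, and suppose that at a stopping time a pass is in $[x,\infty)$. Say that $x$ is \emph{missed} if the pass later lands in $(-\infty,x-\ell]$, by a jump $\ge-b$, while $x$ still has a cookie. The conditional $P_\omega$-probability of this event is at most $g_x(\ell,b)$.
\end{lemma}

\pf The double sum bounds the probability that a jump in $[-b,-N)$ crosses from $[x,\infty)$ to $(-\infty,x)$. All other relevant crossings land in $[x-N,x)$. By (\ref{exit}), the second term bounds the probability that one of the first $(M+B)N$ of them is followed by a landing in $(-\infty,x-\ell]$ before a return to $[x,\infty)$. At most $MN$ of these crossings use cookies. So in the remaining case some site of $[x,x+B)$ makes $N$ $\mu$-steps before $x$ can be missed.

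Fix a path of $\mu$-steps from each site of $[x,x+B)$ to $x$. For any fixed $c'>0$, the following has probability at least $1-Ce^{-cN}$: for every site of these paths, every $e\in\operatorname{supp}\mu$ and every $m\ge c'N$, at least $\mu(e)m/2$ of the next $m$ variables at that site equal $e$. Taking $c'$ small and following the path, we find that $x$ is visited at least $c'N>M$ times. $\square$

\medskip

For finite $b$ put $\zeta_{x,j}=W_{x,j}1\{|W_{x,j}|\le b\}$ and $d_{x,j}=E_\omega\zeta_{x,j}$. We call $d_{x,j}^+$ the \emph{food} of the cookie, and put $D_x=\sum_jd_{x,j}^+\le Mb$. If $\zeta_t,d_t$ correspond to step $t$, then the sums of $\zeta_t-d_t$ form a $P_\omega$-martingale. This is a truncated form of the martingale of \cite{Z}. Within a pass,
\begin{equation}\label{incr}
\zeta_t\le y_{t+1}-y_t .
\end{equation}
The \emph{cells} of size $r$ are the intervals $[ir,(i+1)r)$, $i\in\Z$. We call $\omega$ \emph{$(\eps,r,b)$-regular} on $I$ if every such cell $Q$ within distance $2r$ of $I$ satisfies
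$$
\sum_{x\in Q}D_x\ge(\delta-\eps)r,\qquad
\sum_{x\in Q}\sum_jd_{x,j}^-\le\eps r,\qquad
\sum_{x\in Q}D_xg_x(\ell,b)\le\eps r ,
$$
where $\ell=\ell(\eps)$ is given by the next lemma.

\begin{lemma}\label{reg}
For $\eps\in(0,1)$ there are $\ell$, $b_0$, $C$ and $c$ such that, for $b_0\le b\le r$, regularity fails with probability at most $C(1+|I|/r)e^{-cr/b}$.
\end{lemma}

\pf By dominated convergence, $ED_x\to\delta$ and $Ed_{x,j}^-\to0$ as $b\to\infty$. The summands in the first two conditions are independent, lie in $[0,Mb]$ and have bounded means, so Bernstein's inequality applies.

For the third condition use $D_xg_x\le D_x1\{D_x>H\}+Hg_x$, and choose first $H$ and then $\ell$ large. The sum over $x\in Q$ of the double sums in $g_x$ is at most $\sum_{z,j}E_\omega[|\zeta_{z,j}|;|\zeta_{z,j}|>N]$, where $z$ runs over $Q$ and the next cell. Bernstein's inequality applies to this sum and to $\sum D_x1\{D_x>H\}$. The remaining part of $g_x$, truncated at $1$, is a bounded $\ell$-dependent sequence with small mean. $\square$

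\medskip

Consider the $i$-th pass of an exploration, for a fixed $i$. For a cell $Q$ of size $r$, let $\Delta(Q)$ be the sum of $\zeta_t-d_t$ over the steps with $\bar y_t\in Q$, stopped just before the first such step with $\bar y_t-y_t\ge r$. Extend $\Delta$ additively to unions of cells.

\begin{lemma}\label{cell}
Let $\omega$ be $(\eps,r,b)$-regular with $b\le r$, and let $J$ be a union of $n$ consecutive cells. Then
$$
E_\omega\Delta(J)^2\le Cnr^2,\qquad P_\omega(|\Delta(J)|>\eps nr)\le2e^{-c(\eps)n}.
$$
For $n\ge n(\eps)$, with probability at least $1-2e^{-c(\eps)n}$ the pass eats at most $(1+3\eps)nr$ food in $J$ before its first fall of size $r$.
\end{lemma}

\pf The steps in $\Delta(Q)$ are consecutive and are made from two adjacent cells. By (\ref{incr}) and regularity, the martingale never rises by more than $5r$ during these steps. By optional stopping, from any stopping time it therefore drops by $5r$ with probability at most $1/2$. Its increments are bounded by $2r$. So the variables $\Delta(Q)/r$, taken from left to right, are martingale differences with uniformly exponential conditional tails. The two inequalities follow.

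Before the first fall, a step from $J$ has $\bar y_t\in J^+$, the union of $J$ and the next cell. The sum of $\zeta_t$ over the steps with $\bar y_t\in J^+$ is at most $(n+2)r$. Hence the food eaten is at most $(n+2)r-\Delta(J^+)+\eps(n+2)r$, where $\Delta$ refers to the pass stopped at its first fall. $\square$

\medskip

Now let $|I|\le a$ and let $K\ge4$ be an integer. For a pass, let $\Phi(\rho)$ be the union of the real intervals $[y_t,\bar y_t]$ of length at least $\rho$. Put $h=\rho/K$ and $r=\rho/K^2$. The cells of size $h$ that meet $I$ are called \emph{blocks}. A block is \emph{full} if it is contained in $\Phi(\rho)$. It is \emph{calm} if its distance from $\Phi(\rho)$ exceeds $h$, and $\bar y_t-y_t<r$ whenever $\bar y_t$ lies in it. All other blocks are \emph{mixed}.

\begin{lemma}\label{plateau}
For any random pass there is a non-random $\rho\in\{aK^{-2i}:1\le i\le K^2\}$ for which the expected total length of the mixed blocks is at most $Ca/K$. If $\omega$ is $(\eps,r,b)$-regular, the $P_\omega$-expected food that the pass leaves in full blocks is at most $C\eps a+C\ell ba/\rho$.
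\end{lemma}

\pf The sets $\Phi(\rho)$ are nested, so for one of the listed values $E|\Phi(r)\setminus\Phi(\rho)|\le a/K^2$. A mixed block farther than $h$ from $\Phi(\rho)$ contains, together with its left neighbor, an interval of length $r$ of $\Phi(r)\setminus\Phi(\rho)$. Such blocks thus have expected total length at most $2a/K$. There are at most six other mixed blocks for each of the at most $a/\rho$ components of $\Phi(\rho)$.

A minimal subcover of $\Phi(\rho)$ by its defining intervals has at most $2a/\rho$ members. In each member, every site except the leftmost $\ell$ is either emptied or missed. Apply Lemma \ref{miss}, regularity and $D_x\le Mb$. $\square$

\medskip

The next lemma takes the place of uniform ellipticity.

\begin{lemma}\label{steer}
For $A\ge B$ there are $A'$ and $c_A>0$ with the following property. Suppose that a walker is in $(-\infty,z]$ and that no remaining cookie of $(-\infty,z]$ points beyond $z$. Condition on the past, on the values of all cookies, and on all variables at sites left of $z-A'$. Then with probability at least $c_A$ the walker empties $[z-A,z]$ and afterwards visits $z-A$, before it passes $z$.
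\end{lemma}

\pf Between any two sites of $[z-A,z]$ fix a path of $\mu$-steps in which the negative steps come first. These paths stay in some interval $[z-A',z]$. Whenever the walker is at an empty site of $[z-A,z]$ and is not following a path, prescribe the path to a nonempty site of $[z-A,z]$, or to $z-A$ if there is none. Abandon the path when it meets a cookie.

Every path except the last ends at a cookie of $[z-A',z]$. So boundedly many $\mu$-steps are prescribed, and they are all taken with probability at least $c_A$. No unprescribed step can pass $z$. Since the walker passes $z$ eventually, the procedure is completed. $\square$

\medskip

Call $T$ a regeneration time if $X_s<X_T\le X_t$ for all $s<T\le t$. Let $N_y$ be the total number of visits to $y$.

\begin{lemma}\label{lln}
If $\delta>1$, then $X_n/n$ converges a.s. to a constant $v\in[0,\infty)$. If $v>0$, there is a non-random function $\varphi$, with $\varphi(H)\to0$ as $H\to\infty$, such that a.s.
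\begin{equation}\label{ui}
\limsup_{n\to\infty}\frac1n\sum_{0\le y<n}N_y1\{N_y>H\}\le\varphi(H).
\end{equation}
\end{lemma}

\pf We first show that $\beta=P(X_n\ge0\text{ for all }n)>0$. By (A2) and (A3), with positive probability no cookie of $(-\infty,0]$ points beyond $0$. By transience there is then a list $e_1,f_1,\dots,f_{m-1},e_m$, with each $e_i$ reachable by a $\mu$-step from $(-B,0]$, for which the following event has positive probability. When walkers are started successively at $e_1,\dots,e_m$, the stacks of $[1,\infty)$ send the $i$-th one out at $f_i\le0$ for $i<m$, and keep the last one forever.

For large $L$, with positive probability all cookie values at a given site lie in $[-L,0]$, by (A3). The same holds for $[0,L]$, by (A1). Require the former on $(-L,0]$ and the latter on $[s,-L]$, with $s$ very negative. Then cookie steps from $[s,0]$ stay in $[s,0]$. Also, every site of $[s,0]$ is joined to every site of $(-B,0]$ by $\mu$-steps inside $[s,0]$. Prescribing finitely many $\mu$-steps as in Lemma \ref{steer}, we can make the walk from $s$ stay in $[s,\infty)$ and enter $[1,\infty)$ at $e_1,\dots,e_m$ in turn. The two half-lines carry independent stacks, so $\beta>0$.

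At a strict record time the stacks at and beyond the walker are unused. So this time is a regeneration time with conditional probability $\beta$. The usual argument \cite{SZ} now gives regeneration times $T_1<T_2<\cdots$ with i.i.d. path pieces between them. By (A2) there is $L'$ such that, for every $x\ge1$, the first entrance to $[x,\infty)$ lies in $[x,x+L']$ with probability at least $1/2$. Hence the regeneration points have positive density, and $E(X_{T_2}-X_{T_1})<\infty$. The law of large numbers gives $v=E(X_{T_2}-X_{T_1})/E(T_2-T_1)$, and it gives (\ref{ui}) with $\varphi(H)=E[T_2-T_1;T_2-T_1>H]$. $\square$

\section{Proof of (i) in Theorem \ref{thm1}}\label{sec:pos}

Throughout this section $F(n)=O(n^{-1-\gamma})$ with $\gamma>0$. For a finite interval $I$, call a finite sequence of steps \emph{bad} if it consists of at most $k$ passes with cutoff $b$ and has a fall of size $R$. Let $Q_I(\omega)$ be the supremum, over explorations of $I$, of the $P_\omega$-probability that an initial segment is bad. It suffices to take the supremum over the countably many finite decision trees, so $Q_I$ is a measurable function of the stacks in $I$. Put
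$$
q_k(I,R,b)=EQ_I .
$$
Equivalently, $q_k$ is the supremum of the averaged probability over explorations that have bounded length for each $\omega$.

Call $s_1>\dots>s_\kappa>0$ \emph{admissible} if $s_k<\delta-k$ for $k\le\kappa$ and one of the following holds, with the convention $s_k=0$ for $k>\kappa$:
\begin{itemize}
\item[(a)] $s_1<\gamma$;
\item[(b)] the cookies are independent and $s_k<\gamma+s_{k+1}$ for all $k\le\kappa$.
\end{itemize}
For $\eta>0$ and integers $n_0,\varrho$ define the scales
$$
K_j=\lceil n_j^\eta\rceil,\qquad n_{j+1}=K_jn_j,\qquad R_j=\varrho n_j,\qquad b_j=R_j/K_j .
$$
Positivity of the speed will follow from the next proposition.

\begin{proposition}\label{ren}
Let $s_1,\dots,s_\kappa$ be admissible. For every small enough $\eta$ there are $n_0$ and $\varrho$ such that, for all $j\ge0$, $k\le\kappa$ and finite intervals $I$,
\begin{equation}\label{long}
q_k(I,R_j,b_j)\le(2+|I|/R_j)\,n_j^{-s_k}.
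\end{equation}
\end{proposition}

We need to apply such bounds to parts of a larger exploration. An \emph{extract} in $I$ is obtained by selecting some of the steps made from $I$. Each decision is taken before the variable of that step is revealed. The extract is stopped if a step is about to be selected at a site where an earlier step was rejected. We say that it becomes bad if it has a bad initial segment.

\begin{lemma}\label{extract}
\begin{enumerate}
\item[(1)] An extract in $I$ becomes bad with probability at most $q_k(I,R,b)$. Two extracts in disjoint intervals $I,I'$ both become bad with probability at most $q_k(I,R,b)\,q_k(I',R,b)$.
\item[(2)] Let the cookies be independent, let $S_0$ be a fixed finite set of cookies, and let $G$ be an event determined by their values. Declare a break after each use of a cookie of $S_0$. The probability that $G$ occurs and an extract in $I$ becomes bad, with these extra breaks, is at most $P(G)\,q_k(I,R,b)$.
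\item[(3)] For a cell $A$ of size $R$ put $A^*=I\cap[\min A-2R,\ \max A+(k-1)R]$. Every exploration of $I$ has an extract in $A^*$ that becomes bad on the following event. For some $k'\le k$, the first $k'-1$ passes have no fall of size $R$, and pass $k'$ has a step with $\bar y_t\in A$ and $R\le\bar y_t-y_t\le2R$.
\end{enumerate}
\end{lemma}

\pf (1) Let $Q_I(\omega,H)$ be the same supremum after a past $H$, so that it equals $1$ once $H$ has a bad initial segment. One more step cannot increase it in conditional mean. Each step of the exploration extends at most one of the two extracts. Hence $Q_I(\omega,H_t)$ and $Q_I(\omega,H_t)Q_{I'}(\omega,H'_t)$ are supermartingales. Average over $\omega$, using the independence of $Q_I$ and $Q_{I'}$.

(2) With the extra breaks, badness does not involve the landing points of the cookies of $S_0$. The corresponding supremum $\tilde Q_I$ therefore does not depend on their laws, and it remains a bound after conditioning on their values. It is independent of $G$, and $\tilde Q_I\le Q_I$.

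(3) Put $x_i=\max A+(k-i)R$. From pass $i\le k$ select the steps with $y_t\in A^*$ and $\bar y_t\le x_i$. They contain no break relative to $A^*$. If pass $i$ has no fall, its rejected steps in $A^*$ are made from sites beyond $x_i-R=x_{i+1}$, where later passes have no selected step. So the extract is not stopped before the stated fall. $\square$

\medskip

We first show how Proposition \ref{ren} gives a positive speed.

\begin{lemma}\label{speed}
If there is an admissible sequence with $s_1>1$, then $v>0$.
\end{lemma}

\pf Call $[x,x+R_j)$ \emph{slow} if the walk makes more than $\kappa K_jR_j^2$ steps from it. We claim that, uniformly in $x$,
\begin{equation}\label{slow}
P\big([x,x+R_j)\text{ is slow}\big)\le Cn_j^{-s_1+O(\eta)} .
\end{equation}
For $i\ge j$ let $I_i=[x-2R_{i+2},x+2R_{i+2}]$. Let $S$ be the set of cookies that lie in $I_i$ and have value less than $-b_i$, for some $i\ge j$. Then $E|S|\le Cn_j^{-\gamma+O(\eta)}$. In case (a) we may thus assume that $S=\emptyset$. In case (b) we may assume that $|S|<\kappa$, because $P(|S|\ge\kappa)\le(E|S|)^\kappa$ and $s_1<\kappa\gamma$.

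Fix a possible value $S_0$ of $S$, and put $k=|S_0|+1$. Cut the walk after each use of a cookie of $S_0$. This gives at most $k$ pieces, and $\bar y_t$ now denotes the running maximum in the current piece. Let $i(y)$ be the least $i\ge j$ with $|y-x|\le R_{i+2}$. Suppose that there is a first time at which
\begin{equation}\label{firstfall}
\bar y_t-y_t\ge R_{i(\bar y_t)},
\end{equation}
and that $i(\bar y_t)=i$ at this time. Put $x_m=x+R_{i+2}+(k-m)R_{i+1}$. From the $m$-th piece select the steps in $I_i$ with $\bar y_t\le x_m$.

Before (\ref{firstfall}) occurs, $\bar y_t>x_m$ implies $y_t>x_{m+1}$. This is immediate if $i(\bar y_t)\le i+1$. If $i'=i(\bar y_t)\ge i+2$, it follows from $y_t-x>R_{i'+1}-R_{i'}$. So the extract is not stopped. On $\{S=S_0\}$ it has at most $k$ passes with cutoff $b_i$, even with the extra breaks, and it has a fall of size $R_i$. By Lemma \ref{extract} and (\ref{long}), the total probability of these events is at most
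$$
\sum_{k}(E|S|)^{k-1}\sum_{i\ge j}Cn_i^{-s_k+O(\eta)}\le Cn_j^{-s_1+O(\eta)},
$$
where $k=1$ in case (a) and $k\le\kappa$ in case (b).

Suppose now that (\ref{firstfall}) never occurs. Then a piece visits $[x,x+R_j)$ only during the period when $\bar y_t\in[x,x+2R_j)$, and it stays in $[x-R_j,x+2R_j)$ throughout that period. By Bernstein's inequality, the cookie values in $[-b_j,0)$ in this last interval have total length at most $CR_j$, except with probability $e^{-cK_j}$. So the partial sums of the $\mu$-steps of the period cannot rise by more than $(C+3)R_j$. Each group of $R_j^2$ $\mu$-steps produces such a rise with probability at least $c$. Hence the period exceeds $K_jR_j^2$ steps with probability at most $Ce^{-cK_j}$. This proves (\ref{slow}).

The cells of sizes $R_0,R_1,\dots$ are nested. If $[0,R_J)$ is not slow, each slow cell in it lies in a cell that is not slow but has a slow child. Therefore
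$$
E\Big[\sum_{0\le y<R_J}N_y\,;\ [0,R_J)\text{ not slow}\Big]
\le CR_J+C\sum_{j<J}\frac{R_J}{R_j}\,n_j^{-s_1+O(\eta)}K_{j+1}R_{j+1}^2\le CR_J
$$
if $\eta$ is small. So the variables $R_J^{-1}\sum_{0\le y<R_J}N_y$ are tight. The walk spends a finite time on the negative half-line, and it follows that $v>0$. $\square$

\medskip

To obtain Theorem \ref{thm1}(i), let $\gamma=\alpha-1$ and $m=\lfloor1/\gamma\rfloor$. If $\gamma>1$, take $\kappa=1$ and $1<s_1<\min(\gamma,\delta-1)$. If $\gamma\le1$, take $\kappa=m+1$ and $s_k=1+\eps-(k-1)(\gamma-\eps)$. We have $0\le1-m\gamma<\gamma$, and $\delta>\delta_c(\alpha)$ says that $1-m\gamma<\delta-m-1$. So this sequence is admissible for small $\eps$.

Proposition \ref{ren} is proved by induction on $j$. The first step is the following lemma.

\begin{lemma}\label{first}
If $k<\delta$ and $\Lambda\ge1$, then $\sup_{|I|\le\Lambda R}q_k(I,R,\infty)\to0$ as $R\to\infty$.
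\end{lemma}

\pf We use induction on $k$. Put $a=\Lambda R$. By (A2) we can choose $b\to\infty$ with $b=o(a)$ such that, with probability tending to one, no cookie in $I$ has $|W|>b$. So we may use the cutoff $b$. Fix $\eps$, and fix $K\ge4$ with $K^2\ge\Lambda$. All cell sizes below are fixed multiples of $a$. By Lemma \ref{reg}, $\omega$ is regular for all of them with probability tending to one.

Let $r'=aK^{-L}$. By the induction hypothesis, with probability tending to one the first $k-1$ passes have no fall of size $r'$. Take $L$ large and apply Lemma \ref{cell} to cells of size $r'$. Except with probability $\eps+o(1)$, every block of every size allowed in Lemma \ref{plateau} then holds food at least $(\delta-k+1-C\eps)h$ when pass $k$ begins. If any of these conditions fails, stop the exploration before pass $k$.

Apply Lemma \ref{plateau} to pass $k$, and let $Y$ be the total length of the full blocks. Split the sum of $\zeta_t-d_t$ over this pass according to the block containing $\bar y_t$. A calm block $J$ contributes $\Delta(J)$, and $\sum_JE|\Delta(J)|\le Ca/\sqrt K$ by Lemma \ref{cell}. For any other block, the sum of $\zeta_t$ is at most $h+b$. No food is eaten in a full block while $\bar y_t$ is in a calm one. The whole sum has mean zero, so
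$$
0\le EY-(\delta-k+1)EY+C(\eps+K^{-1/2})a+o(a).
$$
A fall of size $R\ge\rho$ forces $Y\ge R/2$. Since $\delta>k$, and $\eps$ and $K$ are arbitrary, its probability tends to zero. $\square$

\bigskip

\noindent\textbf{Proof of Proposition \ref{ren}:} Put $\Lambda=\kappa+2$. We prove that
\begin{equation}\label{ind}
q_k(I,R_j,b_j)\le n_j^{-s_k}\qquad\text{for }k\le\kappa\text{ and }|I|\le\Lambda R_j .
\end{equation}
At the first fall of size $R_j$ we have $\bar y_t-y_t\le R_j+b_j$. So (\ref{ind}) implies (\ref{long}) for the same $j$, by Lemma \ref{extract}(1) and (3).

We choose a small $\chi>0$ and put $\eps=\chi^2$. We then choose $\eta$ small and $n_0$ large. The induction step is uniform in $\varrho\ge1$. We choose $\varrho$ last, so that (\ref{ind}) holds for $j=0$. This is possible by Lemma \ref{first}, since $q_k$ increases with the cutoff.

Assume (\ref{ind}) for $j$, and write $n,K,R,b$ for $n_j,K_j,R_j,b_j$. Consider an exploration of $I$, where $|I|\le\Lambda KR$. We split the event that it is bad at level $j+1$ into four parts.

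\smallskip
\noindent\emph{1. Long jumps.} Let $S$ be the set of cookies in $I$ with value less than $-b$. Then $E|S|\le Cn^{-\gamma+O(\eta)}$, which bounds $P(S\ne\emptyset)$ and suffices in case (a). In case (b), suppose that $|S|=m$ with $1\le m<\kappa$. Breaking at the cookies of $S$ gives at most $k+m$ passes with cutoff $b$. One of them has a fall of size $(KR-mb_{j+1})/(m+1)\ge R$. By Lemma \ref{extract}(2) and (\ref{long}), the event $S\ne\emptyset$ contributes at most
\begin{equation}\label{t1}
C\sum_{m=1}^\kappa n^{-m\gamma-s_{k+m}+O(\eta)},
\end{equation}
where the last term covers $|S|\ge\kappa$. Note that $m\gamma+s_{k+m}>s_k$.

On $\{S=\emptyset\}$ the two cutoffs define the same passes. From now on we use the cutoff $b$, without conditioning on $S$. Let $\sigma$ be the time of the first fall of size $R$ in the first $k$ passes.

\smallskip
\noindent\emph{2. A fall in an earlier pass.} For $k\ge2$, the probability that $\sigma$ precedes pass $k$ is at most $CKn^{-s_{k-1}}$.

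\smallskip
\noindent\emph{3. Two distant falls.} Suppose that $\sigma$ is in pass $k$, and that this pass has a later step with $\bar y_t\ge\bar y_\sigma+2\Lambda R$ and $\bar y_t-y_t\ge R$. Apply Lemma \ref{extract}(3) to $\sigma$ and to the first such step. We obtain bad extracts in two disjoint intervals. So this event has probability at most $CK^2n^{-2s_k}$.

\smallskip
\noindent\emph{4. A single fall that is not repaired.} Put $u=\min(\bar y_\sigma+2\Lambda R,\ \max I+1)$, and call $u-y$ the depth of $y$. In the remaining case $u-KR\ge\min I$, and after $\sigma$ pass $k$ reaches depth $KR$ before it reaches $[u,\infty)$.

Let $\theta=\delta-k$ and $h=\lceil K^\chi\rceil R$. No pass has a fall before $\sigma$. By Lemmas \ref{reg} and \ref{cell}, outside an event of probability $CKe^{-cK^\chi}$, the environment is $(\eps,R,b)$-regular and every cell of size $h$ in $I$ holds food at least $(\theta-C\eps)h$ at time $\sigma$. Condition on such a past.

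Let $a_i=(1+\chi)^iK^{2\chi}R$, for those $i$ with $a_i\le KR$. Suppose that the pass has just reached depth at least $a_i$ for the first time after $\sigma$. Its depth is then at most $a_i+b$. Run it until it ends, lands in $[u,\infty)$, or lands at depth at least $a_{i+1}$ by a jump $\ge-b$. Let $\pi$ be the conditional probability of the last outcome. By (\ref{incr}),
$$
E_\omega\sum\zeta_t\le-\pi(\chi a_i-b)+(1-\pi)(a_i+2b).
$$
On the last outcome the pass eats all the food at depths in $(a_i+b,a_{i+1}-\ell)$, except at missed sites. This food has not been touched since time $\sigma$. By Lemma \ref{miss} and regularity,
$$
E_\omega\sum d_t\ge\pi(\theta-C\eps)(\chi a_i-2h-b-\ell)-C\eps a_i .
$$
The two expectations are equal, and $h+b+\ell\le\eps a_i$ if $n_0$ is large. Hence
$$
\pi\le\frac{1+C\eps}{1+(1+\theta)\chi}\le(1+\chi)^{-1-\theta+C\chi}.
$$
Multiplying over $i$ gives the bound $CK^{-1-\theta+C\chi}$. Also $P(\sigma<\infty)\le CKn^{-s_k}$ by (\ref{long}). So this case contributes at most
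\begin{equation}\label{t4}
CK^{-\theta+C\chi}n^{-s_k}+CKe^{-cK^\chi}.
\end{equation}

Take $\chi$ so small that $\delta-k-C\chi>s_k$ for all $k\le\kappa$. If $\eta$ is small, then (\ref{t1}), (\ref{t4}) and the bounds in parts 2 and 3 are all $o((Kn)^{-s_k})$ as $n\to\infty$. So is the bound on $P(S\ne\emptyset)$ in case (a). Thus (\ref{ind}) holds for $j+1$ if $n_0$ is large. $\square$

\section{Proof of (ii) in Theorem \ref{thm1}}\label{sec:zero}

We assume that $\delta>1$; the recurrent case is treated in Section \ref{sec:last}. It is enough to find $c>0$ such that
\begin{equation}\label{goal}
\limsup_{n\to\infty}\ n\,\inf_{x\ge0}P\Big(\sum_{x\le y<x+n}N_y\ge cn^2\Big)>0 .
\end{equation}
Indeed, in such an interval the sites with $N_y>cn/2$ account for at least $cn^2/2$ visits. If $v>0$, then by (\ref{ui}) these intervals have upper density at most $2\varphi(cn/2)/(cn)$ among the cells of size $n$. By Fatou's lemma the infimum in (\ref{goal}) is then $o(1/n)$.

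We use the abelian property of stacks \cite{DF}, which was applied to cookie walks in \cite{AO}. Let finitely many walkers share the variables $W_{y,j}$, and move them one step at a time, from sites left of $x$, until all are in $[x,\infty)$. The number of steps made from each site does not depend on the order of the moves. Consequently it bounds the corresponding number for any partial sequence of such moves, and it can only increase when walkers are added.

Start $k$ walkers at fixed sites of $(-\infty,0]$. For $x\le n$, let $U_x$ be the number of steps made from $[0,n)$ in bringing them all to $[x,\infty)$. It is nondecreasing in $x$. Let $G_n$ be the event that no cookie of $(-\infty,n)$ points beyond $2n$. By (A2), $P(G_n)\to1$.

\begin{proposition}\label{low}
Let $\theta=(\delta-k)^+$ and $\eps>0$. There is $c>0$ such that, for large $n$ and uniformly in the starting sites,
$$
P(U_n\ge cn^2,\ G_n)\ge cn^{-\theta-\eps}.
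$$
We may take $\eps=0$ if $k>\delta$, or if $k<\delta$ and (H) holds. Independence of the cookies is not required.
\end{proposition}

Let us first deduce Theorem \ref{thm1}(ii). Translate the interval in (\ref{goal}) to $[0,n)$, so that the walk starts in $(-\infty,0]$. With $k=1$ the proposition gives (\ref{goal}) when $\delta<2$, and also when $\delta=2$ and (H) holds. This covers $\alpha\ge2$.

Now let $\gamma=\alpha-1<1$, $r=\lfloor1/\gamma\rfloor$ and $n'=(2r+2)n$. For some $l\le M$ and infinitely many $n$ we have $P(W_{0,l}\le-n')\ge cn^{-\alpha}$. Choose sites $z_i\in[(2i+1)n,(2i+2)n)$ for $1\le i\le r$, and require the following.
\begin{itemize}
\item The cookies $(z_i,l)$ have values at most $-n'$. This has probability at least $cn^{-r\alpha}$. Condition on these values.
\item The event of Proposition \ref{low} occurs for $k=r+1$ walkers, started at $X_0$ and at the points $z_i+W_{z_i,l}$. This involves only the sites left of $n$.
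\item For each $i$, no cookie of $[n,z_i]$ points beyond $z_i$. Moreover, no cookie of $[n,n')$ other than the $(z_i,l)$ has value at most $-n'$. By independence of the cookies, (A2) and (A3), this has conditional probability at least $\prod_{u\ge0}P(\max_{j\le M}W_{0,j}\le u)^r-o(1)\ge c$.
\end{itemize}
Given all this, Lemma \ref{steer} shows that with probability at least $c$ the walk eats all the cookies $(z_i,l)$. It then makes at least $U_n$ steps from $[0,n)$, because its other entrances to $(-\infty,n)$ only add walkers. The events for different $(z_1,\dots,z_r)$ are disjoint. Summing over the $n^r$ choices, we see that along our sequence of $n$ the infimum in (\ref{goal}) is at least
$$
cn^{-r\gamma-(\delta-r-1)^+-\eps}.
$$
If $\delta<r+1$, we may take $\eps=0$, and $r\gamma\le1$. If $r+1\le\delta<\delta_c(\alpha)$, then $r\gamma+\delta-r-1<1$. If $\delta=\delta_c(\alpha)$ and $1/\gamma$ is not an integer, then $\delta-r-1=1-r\gamma>0$, so under (H) we may again take $\eps=0$. In each case (\ref{goal}) holds.

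To prove the proposition we need an upper bound on the leftover drift.

\begin{lemma}\label{left}
Let $k\le\delta$, and bring $k$ walkers from fixed sites of $(-\infty,x-a]$ to $[x,\infty)$. For an interval $J\subset I=[x-a,x)$, let $L_k(J)$ be the drift that remains in $J$. Uniformly in $J$ and in the starting sites,
$$
E\big(L_k(J)-(\delta-k)|J|\big)^+=o(a).
$$
If $k<\delta$ and (H) holds, the left side is $O(a^{1-c})$.
\end{lemma}

\pf Move the walkers one after another, and choose $b$ as in Lemma \ref{first}. With probability tending to one, no cookie in $I$ has $|W|>b$, and no cookie left of $I$ points beyond $x-a+b$. In that case the steps of each walker in $I$ form one pass, which crosses $I$ and enters it only within distance $b$ of its left end. Given the variables outside $I$, these steps are an exploration of $I$. Events of vanishing probability may be ignored, since $a^{-1}\sum_I\delta_y$ is uniformly integrable. Drift and food in $I$ differ by at most $\sum_I\tau_y(b)$, which has mean $o(a)$.

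We use induction on $k$. The case $k=0$ is the law of large numbers. Fix $\eps$ and $K$, and apply Lemma \ref{plateau} to pass $k$. Before this pass each block in $I$ holds drift at most $(\delta-k+1)h$, up to an error of mean $o(a)$. After it, the full and mixed blocks hold an expected drift of at most $C(\eps+1/K)a+o(a)$. The same bound applies to the blocks within distance $2h$ of the ends of $I$ or of $J$.

Let $J'$ be any other block. It is calm, and the steps with $\bar y_t\in J'$ have $\sum\zeta_t\ge h-b-1$. So they eat food at least $h-b-1-|\Delta(J')|$, all of it in $J'$ or in the adjacent cell of size $h/K$ on its left. These adjacent cells hold an expected total drift of at most $Ca/K$. Summing over the blocks and using Lemma \ref{cell}, we bound the expectation in the statement by $C(\eps+K^{-1/2})a+o(a)$. This proves the first claim.

Now let $k<\delta$, and let (H) hold with $p<2$. Apply Proposition \ref{ren} with $\gamma=p-1$, $\kappa=k$, and small exponents satisfying (a). Choose $j$ with $R_{j+1}\le a<R_{j+2}$, and put $R=R_j$ and $b=b_j$. Then $a^{1-O(\eta)}\le b\le R\le a^{1-c}$ for large $a$. If $\eta$ is small, then with probability $1-O(a^{-c})$ the above conditions on the cookies hold, $\omega$ is $(\frac12,R,b)$-regular, and none of the $k$ passes has a fall of size $R$.

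Let $J'$ be the union of the cells of size $R$ contained in $J$, except the first two. Each pass eats in $J$ food at least $|J|-CR-|\Delta(J')|$, and $E|\Delta(J')|\le C\sqrt{aR}$. By the von Bahr--Esseen inequality, $\sum_J\delta_y-\delta|J|$ has $L^p$ norm $O(a^{1/p})$. Also $E\tau_0(b)=O(b^{1-p})$. H\"older's inequality handles the exceptional event, and the second claim follows. $\square$

\bigskip

\noindent\textbf{Proof of Proposition \ref{low}:} Let $V$ be the martingale obtained by summing $W-E_\omega W$ over at most $T$ steps made from an interval $J$. Split the cookie values at size $\ell$. Doob's inequality gives
\begin{equation}\label{doob}
E_\omega\max|V|\le2(B^2T+M\ell^2|J|)^{1/2}+2\sum_{y\in J}\tau_y(\ell).
\end{equation}

Suppose first that $k>\delta$, and move the walkers one after another. With probability tending to one, all entrances to $[0,\infty)$ are in $[0,\sqrt n]$, and the total drift in $[0,n)$ is at most $(k+\delta)n/2$. The last sojourns of the $k$ walkers in $[0,n)$ then have total displacement at least $k(n-\sqrt n)$. So $\max|V|\ge c'n$, with $c'$ depending only on $k$ and $\delta$. Use (\ref{doob}) with $J=[0,n)$, $T=cn^2$ and $\ell=n^{1/3}$. It gives $P(U_n<cn^2)\le C\sqrt c+o(1)$, which proves this case.

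Now let $k\le\delta$, and let $c$ be small. If $P(U_n\ge cn^2)\ge1/4$ there is nothing to prove. So assume that $P(U_x<cn^2)\ge3/4$ for all $x\le n$. We shall find a constant $A$ such that, for $x\in[n/2,3n/4]$,
\begin{equation}\label{onex}
P(U_x<cn^2\le U_{x+A+1},\ G_n)\ge c'n^{-1-\theta-\eps}.
\end{equation}
These events are disjoint for values of $x$ spaced $A+1$ apart. Summing (\ref{onex}) over such values proves the proposition.

\smallskip
\noindent\emph{1. The environment behind $x$.} Put $u=x+A+1$, and call $u-y$ the depth of $y$. Define
$$
a_0=A+1,\qquad\lambda_i=\lambda a_i^{-\chi},\qquad a_{i+1}=(1+\lambda_i)a_i ,
$$
where $\lambda$ is small. When $\eps>0$, take $\chi=0$ and let $\ell_i=\ell$ be a constant that is large in terms of $\lambda$. When $\eps=0$, take $\chi>0$ small and $\ell_i=\lceil a_i^{1/3}\rceil$.

Consider the following conditions, for all $i\ge0$ and $a_0\le t\le2a_i$:
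\begin{equation}\label{env}
\Big|\sum_{u-t\le y<x}\delta_y-\delta(t-a_0)\Big|\le\lambda_i^3a_i,\qquad
\sum_{u-2a_i\le y<x}\big(\delta_yg_y(\ell_i,\infty)+\tau_y(\ell_i)\big)\le\lambda_i^5a_i .
\end{equation}
Their probability tends to one as $A\to\infty$. For $\chi=0$ this is the ergodic theorem. For small $\chi>0$, the first follows from the Marcinkiewicz--Zygmund law. The second follows from Markov's inequality and a sum over $i$, since under (H) its summands have mean $O(\ell_i^{-c})$. In Step 3 no cookie of $[x,\infty)$ can be used, so we omit these cookies from $g_y$. This only decreases $g_y$, and (\ref{env}) then depends only on the stacks left of $x$. We take $A$ so large that $\ell_i\le\lambda_i^3a_i$ for all $i$.

Bring the $k$ walkers to $[x,\infty)$. Let $L_i$ be the drift left at depths in $(a_i,a_{i+1}]$, and let $i_*$ be the first $i$ with $a_i\ge n/4$. Put
$$
Z=\sum_{i<i_*}(L_i-\theta\lambda_ia_i)^+/a_i .
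$$
By Lemma \ref{left}, $EZ=o(\log n)$ if $\chi=0$, and $EZ=O(1)$ if $\chi>0$ is small. For large $A$, with probability at least $1/2$ all of the following hold:
\begin{itemize}
\item $U_x<cn^2$, $Z\le20EZ$, and (\ref{env});
\item all the walkers are in $[x,x+A]$;
\item $\sum_{y<x}\sum_{j\le M}P_\omega(y+W_{y,j}\ge u)\le1/2$.
\end{itemize}
Condition on such a past and on the environment left of $x$. From now on only the first walker moves.

\smallskip
\noindent\emph{2. Starting the fall.} With probability at least $1/2$, no remaining cookie left of $x$ points into $[u,\infty)$. Independently, by (A3), all cookie values in $[x,x+A]$ are nonpositive with positive probability. By Lemma \ref{steer}, with probability at least $c(A)>0$ the walker empties $[x,x+A]$ and then stands at $x$, without having reached $[u,\infty)$. We now condition only on $\omega$ and on the steps made so far.

\smallskip
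\noindent\emph{3. Continuing the fall.} Stage $i$ starts at a depth in $[a_i,a_i+\lambda_i^3a_i]$ and ends when the depth leaves $(0,a_{i+1})$. It \emph{succeeds} if it ends at a depth in $[a_{i+1},a_{i+1}+\lambda_i^3a_i]$, and the sites left of its starting point that it misses, with $\ell=\ell_i$, have total drift at most $\lambda_i^3a_i$.

By (\ref{env}), a successful stage leaves drift at most $C\lambda_i^3a_i$ at depths in $(a_i,a_{i+1}]$. So if all earlier stages have succeeded, the drift remaining at depths in $(0,a_i]$ is at most
$$
C\sum_{i'<i}\lambda_{i'}^2(a_{i'+1}-a_{i'})\le C\lambda_i^2a_i .
$$
Let $\pi$ be the conditional probability that stage $i$ ends in $[u,\infty)$. The mean overshoot on the left is at most $\ell_i+\lambda_i^5a_i$. The mean displacement equals the mean drift eaten, so
$$
\pi a_i-\lambda_ia_i-\ell_i-\lambda_i^5a_i\le L_i+C\lambda_i^2a_i .
$$
By (\ref{env}), Lemma \ref{miss} and Markov's inequality, each of the other two causes of failure has probability at most $\lambda_i^2$. Thus stage $i$ succeeds with probability at least $1-\lambda_i-L_i/a_i-C\lambda_i^2$. Here $L_i/a_i\le C\lambda_i$ by (\ref{env}). Since $\sum_{i<i_*}\lambda_i\le\log n+\sum_{i<i_*}\lambda_i^2$, all the stages $i<i_*$ succeed with probability at least
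$$
n^{-1-\theta}\exp\Big(-Z-C\sum_{i<i_*}\lambda_i^2\Big).
$$
The last sum is at most $C\lambda\log n$ if $\chi=0$, and it is bounded if $\chi>0$. In both cases we obtain $c'n^{-1-\theta-\eps}$, provided that $\lambda$ is small.

\smallskip
\noindent\emph{4. Losing time.} Let $a=a_{i_*}\in[n/4,n/3]$ and $\lambda'=1/(4\delta+4)$. The sites with depth in $(0,(1+\lambda')a)$ lie in $[0,n)$, and they now hold drift at most $a/2$. To leave them the walker needs $|V|\ge\lambda'a/2$. By (\ref{doob}) and (\ref{env}), over the next $cn^2$ steps among them
$$
E_\omega\max|V|\le C\sqrt c\,n+2\lambda^5a+o(n).
$$
So for small $c$ and $\lambda$, with probability at least $1/2$ the walker stays there for $cn^2$ steps. Then $U_{x+A+1}\ge cn^2$.

No cookie used so far points into $[u,\infty)$. By the last condition in Step 1, with conditional probability at least $1/2$ no unused cookie left of $x$ does so either. The stacks of $[u,n)$ are independent of all this. Hence $G_n$ has conditional probability at least $1/3$, and (\ref{onex}) follows. $\square$

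\section{Proof of Theorem \ref{thm2}}\label{sec:last}

\subsection{The transient case}

Let $\delta>1$. The speed exists by Lemma \ref{lln}. Proposition \ref{low} with $k=1$ gives (\ref{goal}), and hence $v=0$, if $\delta<2$ or if $\delta=2$ and (H) holds. If $\delta>2$ and $\gamma=\alpha-1>1$, take $\kappa=1$ and $1<s_1<\min(\gamma,\delta-1)$. This is admissible by (a), so $v>0$ by Lemma \ref{speed}. None of these steps uses independence within a stack.

\subsection{The recurrent case}

Let $\delta\le1$. We show that $X_n/n\to0$. By (A2) there is $L\ge B$ such that, with probability at least $3/4$, no cookie with $|W|>L$ points across a given edge $\{x-1,x\}$.

Fix $H$, and consider lists $e_1,f_1,\dots,f_{m-1},e_m$ with $m\le H$ and entries in $[-L,L]$. Call a list \emph{feasible} if, for some $x\ge1$, with positive probability the first $m$ entrances of the walk to $[x,\infty)$ are at $x+e_1,\dots,x+e_m$, and the exits between them are at $x+f_1,\dots,x+f_{m-1}$. This event is the intersection of an event for the sites left of $x$ and an independent event for the sites of $[x,\infty)$.

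By recurrence, for a feasible list there is probability zero that the stacks of $[x,\infty)$ produce these exits and then keep the $m$-th entrant forever. So the probability that they produce these exits and then carry the $m$-th entrant to $[x+N,\infty)$ before its exit tends to zero as $N\to\infty$. This probability does not depend on $x$.

Call $x$ \emph{good} if this last event occurs for none of the finitely many feasible lists, and no cookie with $|W|>L$ points across $\{x-1,x\}$. For large $N$ the good sites have density at least $1/2$, by the ergodic theorem. If $x\ge1$ is good, the walk a.s. enters $[x,\infty)$ at least $H$ times before it reaches $[x+N,\infty)$. It does so by steps of length at most $L$, and each such step serves at most $L$ values of $x$.

Let $t_n$ be the hitting time of $[n,\infty)$. We have shown that $\liminf t_n/n\ge H/(2L)$ a.s. Since $H$ is arbitrary, $\limsup X_n/n\le0$. The argument uses only recurrence, (A2) and the i.i.d. property of the stacks, so it also applies to $-X$. Hence $v=0$. $\square$

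\end{document}
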